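\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\idty}{{\mathbf 1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}

\begin{document}

\title[Lieb-Robinson bounds by induction on the volume]{Lieb-Robinson Bounds and the
Thermodynamic Limit for Irreversible Quantum Dynamics by Induction on the Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lieb-Robinson bound and of the existence of the
thermodynamic limit obtained by Nachtergaele, Vershynina and Zagrebnov for
time-dependent irreversible dynamics of quantum lattice systems. Both come from
one induction on the number of sites, which needs neither an expansion in paths
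nor a Gronwall inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a large quantum lattice system, the evolution of a local observable over a
bounded time should hardly depend on the sites far from its support.
Lieb-Robinson bounds \cite{LR} express this by saying that a distant operation
has little effect on the evolved observable. The existence of the thermodynamic
limit expresses it by saying that the evolved observable converges as the volume
grows. For Hamiltonian dynamics, the modern form of the bounds was established in
\cite{HK,NS,NOS}, and the limit was deduced from propagation bounds in
\cite{Robinson,NOS}; see also \cite{NSY}.

Poulin \cite{Poulin} extended the bounds to dissipative generators of finite
range. Nachtergaele, Vershynina and Zagrebnov \cite{NVZ} then obtained both the
bound and the limit for time-dependent Lindblad generators with decaying
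many-body interactions. Our purpose is to give a simpler proof of their results,
under the same hypotheses and with no loss in the constants.

The argument of \cite{NVZ}, like those of \cite{NOS,BK}, has two stages. In the
first, an integral inequality is derived and iterated, and the resulting series
over chains of interaction terms is summed. This gives the Lieb-Robinson bound.
In the second, the bound is inserted into Duhamel's formula to compare the
dynamics in two volumes. There are by now several alternatives to the first
stage. One can compare with a linear system of differential equations \cite{WH},
whose solution, for nearest-neighbor Hamiltonians, is estimated in \cite{BLPS} by
the Combes-Thomas method. One can also expand in self-avoiding paths \cite{CL}.
The work closest to ours is that of Rubiliani, Wesle and Wessel \cite{RWW}, who
derive such an expansion for irreversible dynamics by applying Duhamel's formula
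repeatedly, deleting more interactions at each step, and then estimate the sum
over paths. They point to a similar iteration in \cite[Appendix A.3]{MLL}.

Here we show that the first stage can be omitted. The comparison of a volume
$\Lambda$ with $\Lambda\setminus\{x\}$ needs the Lieb-Robinson bound only in the
\emph{smaller} volume. Conversely, a comparison of $\Lambda$ with
$\Lambda\setminus X$ gives the Lieb-Robinson bound in $\Lambda$ at once, because
an observable evolved in $\Lambda\setminus X$ acts trivially on $X$. The two
estimates therefore prove each other, by induction on $|\Lambda|$. There are no
paths to define, no series to sum, and no integral inequality to solve, and the
thermodynamic limit requires no further estimate. The Duhamel comparison and the
convolution bound used in the induction step are those of \cite{NOS} and
\cite[Section 5]{NVZ}. Our contribution is the observation that they close into
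an induction, which to our knowledge has not been used before. Unrolling the
induction would produce a sum over paths akin to that of \cite{RWW}. Such
expansions retain finer information than the bound proved here.

Section \ref{sec:setup} contains the definitions and three theorems. The
preliminary Theorem \ref{thm:finite}, which says that the finite volume dynamics
consists of completely positive contractions, is proved in Section
\ref{sec:finite}. The induction is carried out in Section \ref{sec:lr} and gives
Theorem \ref{thm:lr}. The thermodynamic limit, Theorem \ref{thm:limit}, is read
off from it in Section \ref{sec:limit}.

\section{Setup and main results}\label{sec:setup}

We work in the setting of \cite{NVZ}. Let $(\Gamma,d)$ be a countable metric
space and $F:[0,\infty)\to(0,\infty)$ a non-increasing function. For $\mu\geq0$
put $F_\mu(r)=e^{-\mu r}F(r)$ and
\begin{equation}\label{F}
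\|F\|=\sup_{x\in\Gamma}\sum_{y\in\Gamma}F(d(x,y)),\qquad
C_\mu=\sup_{x,y\in\Gamma}\sum_{z\in\Gamma}
\frac{F_\mu(d(x,z))F_\mu(d(z,y))}{F_\mu(d(x,y))}.
\end{equation}
We require $\|F\|$ and $C_0$ to be finite. By the triangle inequality,
$C_\mu\leq C_0$.

Each site $x$ carries a Hilbert space $\cH_x$ of arbitrary dimension. The letters
$\Lambda,V,X,Y,Z$ always denote finite subsets of $\Gamma$. Let
$\cA_\Lambda=\cB(\bigotimes_{x\in\Lambda}\cH_x)$, with the usual inclusions
$\cA_V\subset\cA_\Lambda$ for $V\subset\Lambda$. The elements of these algebras
are the local observables, and their norm completion is $\cA_\Gamma$.

A linear map $\cK$ on $\cA_X$ is completely bounded if
$\|\cK\|_\cb=\sup_n\|\cK\otimes\id_{M_n}\|$ is finite, and completely positive if
all the $\cK\otimes\id_{M_n}$ are positive. Here $M_n$ is the algebra of complex
$n\times n$ matrices. A completely bounded map extends to $\cA_\Lambda$,
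$\Lambda\supset X$, as $\cK\otimes\id$: write an element of $\cA_\Lambda$ as a
matrix over $\cA_X$ and apply $\cK$ to each entry. This extension has norm at
most $\|\cK\|_\cb$, so it extends further to $\cA_\Gamma$. It respects
composition and complete positivity, and we denote it by $\cK$ again.

Let $\cB_X$ be the space of completely bounded maps on $\cA_X$ with
$\cK(\idty)=0$. It contains the commutators $[A,\,\cdot\,]$ with $A\in\cA_X$. All
we shall use about $\cK\in\cB_X$ is that
\begin{equation}\label{K}
\|\cK(A)\|\leq\|\cK\|_\cb\|A\|\ \text{ for } A\in\cA_\Gamma,\qquad
\cK(\cA_V)=\{0\}\ \text{ if } V\cap X=\emptyset .
\end{equation}

For each $Z$ and $t\geq0$, let $\Phi(t,Z)=\Phi(t,Z)^*$ and $L_a=L_a(t,Z)$ be
elements of $\cA_Z$, and define, for local $A$,
\begin{equation}\label{psi}
\Psi_Z(t)(A)=i[\Phi(t,Z),A]
+\sum_a\Big(L_a^*AL_a-\tfrac12L_a^*L_aA-\tfrac12AL_a^*L_a\Big).
\end{equation}
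The sum may be infinite, provided that it converges strongly and defines a
completely bounded map. Thus $\Psi_Z(t)\in\cB_Z$. The generator in the volume
$\Lambda$ is the operator $\cL_\Lambda(t)=\sum_{Z\subset\Lambda}\Psi_Z(t)$ on
$\cA_\Lambda$.

\begin{assumption}\label{ass}
Each $\cL_\Lambda(t)$ is norm-continuous in $t$, and for some $\mu\geq0$ and all
$t\geq0$,
\begin{equation}\label{decay}
\|\Psi\|_{t,\mu}:=\sup_{r\in[0,t]}\ \sup_{x,y\in\Gamma}\
\sum_{Z\ni x,y}\frac{\|\Psi_Z(r)\|_\cb}{F_\mu(d(x,y))}<\infty .
\end{equation}
\end{assumption}

By the elementary theory of linear differential equations, a norm-continuous
family $\cL(t)$ of bounded operators on a Banach space determines a unique
norm-continuous family $\gamma_{t,s}$, $0\leq s\leq t$, with
\begin{equation}\label{ode}
\partial_t\gamma_{t,s}=\cL(t)\gamma_{t,s},\qquad
\partial_s\gamma_{t,s}=-\gamma_{t,s}\cL(s),\qquad \gamma_{s,s}=\id .
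\end{equation}
It is a cocycle, meaning that $\gamma_{t,r}\gamma_{r,s}=\gamma_{t,s}$ for
$s\leq r\leq t$. We write $\gamma^\Lambda_{t,s}$ for the cocycle generated by
$\cL_\Lambda(t)$.

\begin{theorem}\label{thm:finite}
Let $\cL(t)$, $t\in[0,T]$, be a norm-continuous family of bounded operators on a
unital $C^*$-algebra $\cA$, with $\cL(t)(\idty)=0$ and
$\cL(t)(A^*)=\cL(t)(A)^*$. Suppose that each $\cL(t)$ is completely dissipative,
that is,
\begin{equation}\label{diss}
\cL(t)(A^*A)-\cL(t)(A^*)A-A^*\cL(t)(A)\geq0
\end{equation}
for all $A\in\cA$, and likewise for $\cL(t)\otimes\id_{M_n}$ on every
$\cA\otimes M_n$. Then the $\gamma_{t,s}$, $0\leq s\leq t\leq T$, are unit
preserving and completely positive, and $\|\gamma_{t,s}\|_\cb=1$.
\end{theorem}

In \cite[Theorem 1]{NVZ} only the case $n=1$ of \eqref{diss} is displayed, but
the proof there uses all $n$. All $n$ are also necessary, as one sees by
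differentiating the Schwarz inequality for $\gamma_{t,s}\otimes\id_{M_n}$ at
$t=s$. Theorem \ref{thm:finite} applies to $\cL_\Lambda(t)$, for which the left
side of \eqref{diss} equals $\sum_{Z\subset\Lambda}\sum_a[A,L_a]^*[A,L_a]$, with
$L_a\otimes\idty$ in place of $L_a$ when $n>1$. In particular, the maps
$\gamma^\Lambda_{t,s}$ extend to completely positive contractions of
$\cA_\Gamma$.

We state the Lieb-Robinson bound together with the comparison of volumes that
drives its proof. Let $\delta_Y(X)$ be $1$ if $X$ meets $Y$ and $0$ if it does
not, and set
\[
G_{t,s}(X,Y)=\frac{e^{\|\Psi\|_{t,\mu}C_\mu(t-s)}-1}{C_\mu}
\sum_{x\in X}\sum_{y\in Y}F_\mu(d(x,y)).
\]

\begin{theorem}\label{thm:lr}
Under Assumption \ref{ass}, let $Y\subset\Lambda$, $B\in\cA_Y$ and
$0\leq s\leq t$. For every $X$ disjoint from $Y$,
\begin{equation}\label{volume}
\|\gamma^\Lambda_{t,s}(B)-\gamma^{\Lambda\setminus X}_{t,s}(B)\|
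\leq\|B\|\,G_{t,s}(X,Y).
\end{equation}
For every $X$ and every $\cK\in\cB_X$,
\begin{equation}\label{lr}
\|\cK(\gamma^\Lambda_{t,s}(B))\|
\leq\|\cK\|_\cb\|B\|\,\big(\delta_Y(X)+G_{t,s}(X,Y)\big).
\end{equation}
\end{theorem}

The proof uses \eqref{decay} only for $x,y\in\Lambda$, so for a fixed volume the
supremum may be restricted to these sites. For disjoint $X$ and $Y$, \eqref{lr}
is the bound of \cite[Theorem 2]{NVZ}, improved by the term $-1$. The double sum
is at most $\|F\|\min(|X|,|Y|)e^{-\mu d(X,Y)}$, so for $\mu>0$ we obtain the same
velocity $\|\Psi\|_{t,\mu}C_\mu/\mu$.

The statement in \cite{NVZ} contains neither the term $\delta_Y(X)$ nor the
condition $X\cap Y=\emptyset$, but one of them has to be understood. Indeed, take
$t=s$, $X=Y=\{x\}$, $\cK=[\sigma^1,\,\cdot\,]$ and $B=\sigma^3$, where the
$\sigma^j$ are Pauli matrices. The bound as printed then reads
$2\leq2F(0)/C_\mu$, whereas $C_\mu>F(0)$ as soon as $\Gamma$ has two points.

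The last result is \cite[Theorem 3]{NVZ}.

\begin{theorem}\label{thm:limit}
Under Assumption \ref{ass}, let $(\Lambda_n)$ be an increasing sequence of finite
sets with union $\Gamma$. For every $A\in\cA_\Gamma$ and $T>0$, the norm limit
\[
\gamma^\Gamma_{t,s}(A)=\lim_{n\to\infty}\gamma^{\Lambda_n}_{t,s}(A)
\]
exists uniformly for $0\leq s\leq t\leq T$ and does not depend on the sequence.
The maps $\gamma^\Gamma_{t,s}$ are unit preserving and completely positive, and
they form a cocycle which is strongly continuous in $(s,t)$.
\end{theorem}

\section{Finite volume dynamics}\label{sec:finite}

Lindblad's argument for constant generators \cite{Lindblad} tests \eqref{diss}
on unitaries, and it adapts directly to time-dependent ones. It uses two textbook
facts about unital $C^*$-algebras. The closed unit ball is the closed convex hull
of the unitaries \cite{RD}, and a unit preserving linear contraction is positive
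\cite[Chapter 2]{Paulsen}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Write $\cL=\cL(t)$. For a unitary $U$, \eqref{diss} says that
$\cL(U)^*U+U^*\cL(U)\leq0$. Hence, for $h>0$,
\[
(U+h\cL(U))^*(U+h\cL(U))\leq(1+h^2\|\cL\|^2)\idty ,
\]
and the first fact gives $\|\id+h\cL\|^2\leq1+h^2\|\cL\|^2$. By \eqref{ode},
$\gamma_{t+h,s}=(\id+h\cL)\gamma_{t,s}+o(h)$, and so
\[
\|\gamma_{t+h,s}\|\leq\|\gamma_{t,s}\|+o(h)\qquad\text{as } h\downarrow0 .
\]
A continuous function whose upper right derivative is nowhere positive is
non-increasing. Thus $\|\gamma_{t,s}\|\leq\|\gamma_{s,s}\|=1$. Since the
generators vanish on $\idty$, we also have $\gamma_{t,s}(\idty)=\idty$, and
$\gamma_{t,s}$ is positive by the second fact. The same reasoning applies to
$\cL(t)\otimes\id_{M_n}$, which generates $\gamma_{t,s}\otimes\id_{M_n}$.
\end{proof}

\section{Lieb-Robinson bound}\label{sec:lr}

\begin{proof}[Proof of Theorem \ref{thm:lr}]
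Fix $0\leq s\leq T$, the set $Y$, and $B\in\cA_Y$ with $\|B\|=1$. For
$\Lambda\supset Y$ write $B_\Lambda(t)=\gamma^\Lambda_{t,s}(B)$. This is an
element of $\cA_\Lambda$ of norm at most $1$. Put $J=\|\Psi\|_{T,\mu}$ and
\[
g(t)=\frac{e^{JC_\mu(t-s)}-1}{C_\mu},\qquad
w(x)=\sum_{y\in Y}F_\mu(d(x,y)),\qquad w(X)=\sum_{x\in X}w(x),
\]
so that $g(s)=0$ and $g'=J(1+C_\mu g)$. We claim that, for all $\Lambda\supset Y$
and $t\in[s,T]$,
\begin{align}
\|B_\Lambda(t)-B_{\Lambda\setminus X}(t)\|&\leq g(t)w(X)
&&\text{if } X\cap Y=\emptyset,\label{a}\\
\|\cK(B_\Lambda(t))\|&\leq\|\cK\|_\cb\big(\delta_Y(X)+g(t)w(X)\big)
&&\text{if } \cK\in\cB_X.\label{b}
\end{align}
Here $X$ need not be contained in $\Lambda$. The theorem is the case $t=T$.

In any given volume $\Lambda$, \eqref{a} implies \eqref{b}. If $X$ meets $Y$,
then \eqref{b} holds because $\|B_\Lambda(t)\|\leq1$. If it does not, then
$\cK(B_\Lambda(t))=\cK(B_\Lambda(t)-B_{\Lambda\setminus X}(t))$ by \eqref{K}, and
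\eqref{a} applies.

We prove \eqref{a} by induction on $|\Lambda|$. Its left side vanishes if
$X\cap\Lambda=\emptyset$, which covers the initial case $\Lambda=Y$. Otherwise,
choose $x\in X\cap\Lambda$ and let $V=\Lambda\setminus\{x\}$. Then $V\supset Y$,
so \eqref{a}, and with it \eqref{b}, holds in the volume $V$. Integrating the
derivative of $r\mapsto\gamma^\Lambda_{t,r}(B_V(r))$ gives Duhamel's formula
\begin{equation}\label{duhamel}
B_\Lambda(t)-B_V(t)=\int_s^t\gamma^\Lambda_{t,r}
\Big(\sum_{Z:\,x\in Z\subset\Lambda}\Psi_Z(r)(B_V(r))\Big)\,dr .
\end{equation}
Apply \eqref{b} in the volume $V$ to $\cK=\Psi_Z(r)$, and note that
$\delta_Y(Z)\leq\sum_{z\in Z}\chi_Y(z)$, where $\chi_Y$ is the indicator function
of $Y$. As $\gamma^\Lambda_{t,r}$ is a contraction, the integrand has norm at
most
\begin{equation}\label{step}
\begin{split}
\sum_{Z:\,x\in Z\subset\Lambda}\|\Psi_Z(r)\|_\cb
&\sum_{z\in Z}\big(\chi_Y(z)+g(r)w(z)\big)\\
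&\leq J\sum_{z\in\Lambda}F_\mu(d(x,z))\big(\chi_Y(z)+g(r)w(z)\big)\\
&\leq J\big(1+C_\mu g(r)\big)w(x)=g'(r)w(x).
\end{split}
\end{equation}
The first inequality is \eqref{decay}, after exchanging the two finite sums, and
the second is the definition \eqref{F} of $C_\mu$. Therefore
$\|B_\Lambda(t)-B_V(t)\|\leq g(t)w(x)$. On the other hand, \eqref{a} for the
volume $V$ and the set $X\setminus\{x\}$ reads
\[
\|B_V(t)-B_{\Lambda\setminus X}(t)\|\leq g(t)\big(w(X)-w(x)\big).
\]
Adding the two estimates gives \eqref{a} in the volume $\Lambda$.
\end{proof}

We remark that the terms with $z=x$ can be left out of \eqref{step}. Indeed,
$x\notin Y$, and in the volume $V$ the bounds \eqref{a} and \eqref{b} hold with
$w(X\cap V)$ in place of $w(X)$, because $V\setminus X=V\setminus(X\cap V)$.
Theorem \ref{thm:lr} therefore remains true when the supremum in \eqref{decay} is
taken over $x\neq y$ only. This recovers the fact, proved in \cite{RWW}, that the
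bound is unaffected by single-site terms, whether Hamiltonian or dissipative.

\section{Existence of the thermodynamic limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $A\in\cA_Y$ and $Y\subset V\subset\Lambda$. By \eqref{volume} with
$X=\Lambda\setminus V$,
\[
\sup_{0\leq s\leq t\leq T}\|\gamma^\Lambda_{t,s}(A)-\gamma^V_{t,s}(A)\|
\leq\frac{\|A\|}{C_\mu}\,e^{\|\Psi\|_{T,\mu}C_\mu T}
\sum_{x\in\Gamma\setminus V}\sum_{y\in Y}F_\mu(d(x,y)).
\]
The double sum is a tail of a series with sum at most $|Y|\,\|F\|$. Hence
$\gamma^\Lambda_{t,s}(A)$ is a Cauchy net over the finite subsets of $\Gamma$,
uniformly for $0\leq s\leq t\leq T$. Every sequence $(\Lambda_n)$ as in the
theorem eventually contains any given finite set, so it has the same limit as the
net. The limit is continuous in $(s,t)$, being a uniform limit of continuous
functions. Since the $\gamma^\Lambda_{t,s}$ are contractions and the local
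observables are dense, the uniform convergence and the continuity extend to all
$A\in\cA_\Gamma$.

Pointwise norm limits of unit preserving completely positive maps are unit
preserving and completely positive. Finally, composition of contractions is
jointly continuous for pointwise norm convergence, so the identity
$\gamma^{\Lambda_n}_{t,r}\gamma^{\Lambda_n}_{r,s}=\gamma^{\Lambda_n}_{t,s}$
passes to the limit.
\end{proof}

\end{document}
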